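\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Hom}{\mathcal{H}}
\newcommand{\PML}{PML_{bdd}(\mathbb{D})}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\pr}[1]{\llbracket #1\rrbracket}
\newcommand{\dist}{\operatorname{dist}}

\title{Prescribing limit sets of geodesics in the universal Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

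\begin{document}

\begin{abstract}
We determine which subsets of Thurston boundary $\PML$ of the universal Teichm\"uller space are limit sets of generalized Teichm\"uller rays: they are exactly the subsets closed in the weak* topology. Every continuum is the limit set of a ray with compact closure, every boundary point is the limit of a convergent ray, and the ray of a generic holomorphic quadratic differential accumulates on the whole boundary. The rays we construct are uniquely extremal. This answers the questions of Dong and Hakobyan, who realized finite dimensional cubes. The main step is to show that, after a change of time, a generalized Teichm\"uller ray can follow any path of circle homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the way geodesic rays in the universal Teichm\"uller space $T(\D)$ approach its Thurston boundary. Hakobyan and \v Sari\'c proved that the ray of an integrable holomorphic quadratic differential always converges \cite{HS1,HS2}, and that some rays of non-integrable differentials converge as well \cite{HS3}. Dong and Hakobyan \cite{DH} found the first divergent rays. Their limit sets are homeomorphic to cubes $[0,1]^k$, and all laminations in one such limit set have the same support. They asked which sets can occur as limit sets, and specifically whether the support can vary and whether the fundamental group can be nontrivial. We show that every closed set occurs.

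For surfaces of finite type, divergent Teichm\"uller rays were discovered by Lenzhen \cite{Len} and studied further in \cite{CMW,LLR}. Circles \cite{BLMR} and simplices of every dimension \cite{LMR} are known to be limit sets in that setting. Those works, like \cite{DH}, analyze explicit flat surfaces. We instead start from the desired boundary behavior and build the differential by successive approximation.

\subsection{Universal Teichm\"uller space and Thurston boundary}
The points of $T(\D)$ are the quasisymmetric homeomorphisms of $\mathbb S^1$, modulo post-composition with M\"obius maps. Let $\varphi\not\equiv0$ be a holomorphic quadratic differential on $\D$. For $t\in[0,1)$ let $h_t=h_t^\varphi$ be the boundary values of the normalized quasiconformal self-map of $\D$ with Beltrami coefficient $t|\varphi|/\varphi$. If these coefficients are extremal, then $t\mapsto h_t$ is a geodesic ray, called a \emph{generalized Teichm\"uller ray}. If they are uniquely extremal for all $t\in(0,1)$, we say that $\varphi$ and its ray are \emph{uniquely extremal}. Integrable differentials have this property.

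Every homeomorphism $f$ in the group $\Hom$ of orientation preserving homeomorphisms of $\mathbb S^1$ has a Liouville current $\LL(f)$, with projective class $\pr{\LL(f)}$ in the space $P\CC$ of projective geodesic currents. Thurston boundary of $T(\D)$ is the set $\PML\subset P\CC$ of projective bounded measured laminations \cite{Sar,BS}. As in \cite{HS2,HS3,DH}, \emph{limits are taken in the weak* topology}, and this is the only topology on currents used below. The \emph{accumulation set} $\mathcal A(\varphi)$ consists of all limits in $P\CC$ of sequences $\pr{\LL(h_{t_k})}$ with $t_k\to1$. The \emph{limit set} of the ray is
\[
\Lambda(\varphi)=\mathcal A(\varphi)\cap\PML .
\]

\subsection{Main results}

\begin{theorem}\label{thm:closed}
A set $\Lambda\subset\PML$ is the limit set of a generalized Teichm\"uller ray if and only if it is closed in $\PML$. Every closed set is the limit set of the ray of a uniquely extremal differential without zeros.
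\end{theorem}

In particular, every compact metrizable space is homeomorphic to a limit set, and both specific questions of \cite{DH} have affirmative answers, see Examples \ref{ex:circle} and \ref{ex:compact}. Disconnected limit sets are possible because $P\CC$ is not compact. Rays that stay in a compact set are described by the next result.

\begin{theorem}\label{thm:continuum}
A set $\Lambda\subset\PML$ is the accumulation set of a generalized Teichm\"uller ray with compact closure in $P\CC$ if and only if it is nonempty, compact and connected. The differential can again be chosen uniquely extremal and without zeros. In particular, every point of $\PML$ is the limit of a convergent generalized Teichm\"uller ray.
\end{theorem}

The largest possible limit set turns out to be the typical one.

\begin{corollary}\label{cor:generic}
In the space of nonzero holomorphic quadratic differentials on $\D$, with the topology of locally uniform convergence, the uniquely extremal $\varphi$ with $\Lambda(\varphi)=\PML$ form a residual set.
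\end{corollary}

\subsubsection{Following a prescribed path}
These results come from Theorem \ref{thm:main}. It says that for every continuous path $(f_s)_{s\ge0}$ in $\Hom$ there are a uniquely extremal ray and a change of time $s(t)$ such that
\[
\LL(h_t)(B)-\LL(f_{s(t)})(B)\longrightarrow0\qquad(t\to1)
\]
for every box of geodesics $B$.

The proof is an induction in the upper half-plane. At each stage the differential is essentially fixed on a compact set, and we have no control over the effect of this set at late times. We therefore deform its complement so that, by those times, the set has been pushed very close to the boundary point $\infty$. Koebe's distortion theorem then makes its effect negligible. The deformation depends holomorphically on $t$. By Herglotz's formula it can be imitated by coefficients $t\theta$, where $|\theta|=1$ and $\theta$ oscillates rapidly, and by Runge's theorem $\theta$ can be replaced by $|\varphi|/\varphi$.

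Two of these tools are borrowed. Realizing a prescribed analytic function by a finely layered medium is a known idea in the theory of composites, see Clark and Milton \cite{CM} and \cite{Mil}. Runge's theorem was combined with Reich's criterion \cite{Rei} to construct uniquely extremal coefficients by Bo\v zin, Lakic, Markovi\'c and Mateljevi\'c \cite{BLMM}.

\subsubsection{Two remaining questions}
A differential without zeros has the form $(\Phi')^2dz^2$ with $\Phi$ locally univalent. In \cite{DH} the map $\Phi$ is univalent, which our construction does not guarantee. Nor does it give estimates in the finer uniform weak* topology of \cite{BS}. So we leave the following open.

\begin{question}
Which limit sets occur when $\Phi$ is required to be univalent? Which occur in the uniform weak* topology?
\end{question}

Section \ref{sec:background} collects notation and preliminary facts. In Section \ref{sec:results} we state Theorem \ref{thm:main}, deduce the results above and give examples. Theorem \ref{thm:main} is proved in Sections \ref{sec:proof} and \ref{sec:approx}. Section \ref{sec:paths} constructs the paths to which it is applied.

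\section{Background}\label{sec:background}

We identify $\D$ with the upper half-plane $\HH$, and $\mathbb S^1$ with $\R\cup\{\infty\}$, by a M\"obius map. A map is \emph{normalized} if it fixes $0,1,\infty$. The group $\Hom$ has the topology of uniform convergence on the circle. Increasing homeomorphisms of $\R$ are regarded as elements of $\Hom$ fixing $\infty$.

\subsection{Quasiconformal maps and unique extremality}
Let $f^\mu$ be the normalized quasiconformal self-map of $\HH$ with Beltrami coefficient $\mu$. The following is classical, see \cite[Chapters II and IV]{LV}.

\begin{lemma}\label{lem:qc}
Suppose $\|\mu_k\|_\infty\le T<1$. Then a subsequence of $f^{\mu_k}$ converges, uniformly in the spherical metric on the closed half-plane, to a normalized quasiconformal map $f$. If $\mu_k\to\mu$ a.e.\ on an open set, then $f$ has coefficient $\mu$ on that set. In particular, if $\mu_k\to\mu$ a.e.\ on $\HH$, then $f^{\mu_k}\to f^\mu$.
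\end{lemma}

A coefficient $\mu$ is \emph{extremal} if it minimizes $\|\mu\|_\infty$ among all coefficients with the same boundary map, and \emph{uniquely extremal} if it is the only minimizer. We use Reich's criterion \cite[Theorem A]{Rei}. Integrals over planar sets are taken with respect to area.

\begin{theorem}[Reich]\label{thm:reich}
Let $\varphi\not\equiv0$ be a holomorphic quadratic differential. Suppose there are integrable holomorphic quadratic differentials $\phi_n$ with $\phi_n\to\varphi$ a.e.\ and
\[
\delta_\varphi(\phi_n):=\int\Big(|\phi_n|-\operatorname{Re}\frac{|\varphi|}{\varphi}\phi_n\Big)\longrightarrow0 .
\]
Then $t|\varphi|/\varphi$ is uniquely extremal for every $t\in(0,1)$.
\end{theorem}

\subsection{Geodesic currents and Thurston boundary}
Let $G=(\mathbb S^1\times\mathbb S^1)\setminus\mathrm{diag}$ be the space of geodesics. Let $\CC$ be the cone of nonnegative Radon measures on $G$, with the weak* topology defined by $C_c(G)$. It is separable and metrizable, and we fix a bounded metric $\dist$ on it.

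The projection from $\CC\setminus\{0\}$ to $P\CC=(\CC\setminus\{0\})/\R_{>0}$ is open. Hence $P\CC$ is second countable, and $\pr{\alpha_k}\to\pr\alpha$ if and only if $\alpha_k/c_k\to\alpha$ for some $c_k>0$. Two nonzero limits of rescalings of one sequence are proportional, so $P\CC$ is Hausdorff. By first countability, the accumulation set of a path in $P\CC$ is the intersection of the closures of its tails. In particular it is closed.

A \emph{box} is a set $B=[a,b)\times[c,d)$, where the \emph{corners} $a,b,c,d$ are distinct and in counterclockwise order. Boxes are relatively compact in $G$. The Liouville current $\LL(f)$ is the pull-back of $|x-y|^{-2}dx\,dy$ by $f\in\Hom$, so that
\begin{equation}\label{eq:box}
\LL(f)(B)=\log\frac{|f(a)-f(c)|\,|f(b)-f(d)|}{|f(a)-f(d)|\,|f(b)-f(c)|},
\end{equation}
where factors containing $\infty$ are omitted. It is unchanged when $f$ is post-composed with a M\"obius map.

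Call $x\in\mathbb S^1$ \emph{regular} for $\alpha\in\CC$ if the set of geodesics with an endpoint at $x$ has $\alpha$-measure zero. All but countably many points are regular. If $\alpha_k\to\alpha$ and the corners of $B$ are regular for $\alpha$, then $\alpha_k(B)\to\alpha(B)$.

\begin{lemma}\label{lem:compare}
Let $Q\subset\mathbb S^1$ be dense and let $\alpha_k,\beta_k\in\CC$. If $\alpha_k\to\alpha$, and $\alpha_k(B)-\beta_k(B)\to0$ for all boxes with corners in $Q$, then $\beta_k\to\alpha$.
\end{lemma}

\begin{proof}
Let $\xi\in C_c(G)$, let $S$ be a compact neighborhood of its support, and let $\eps>0$. Cut the circle into half-open arcs at finitely many points of $Q$. If the arcs are short enough, the products of arcs that meet the support of $\xi$ are boxes in $S$ on which $\xi$ oscillates by at most $\eps$. Then $|\alpha_k(\xi)-\beta_k(\xi)|\le2\eps\sup_j\alpha_j(S)+o(1)$.
\end{proof}

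Together with \eqref{eq:box}, this shows that $\LL:\Hom\to\CC$ is continuous.

A measured lamination is a current, invariant under reversal of orientation, whose support contains no two crossing geodesics. It is bounded if its masses on the boxes of Liouville measure $\log2$ are bounded. The only deep fact we need about laminations is the following theorem on earthquakes \cite[Theorem 3]{BS}, see also \cite[Theorem 2]{Sar}.

\begin{theorem}[Bonahon--\v Sari\'c]\label{thm:BS}
Let $\lambda$ be a bounded measured lamination, and let $E^{s\lambda}\in T(\D)$ be its earthquake path. Then $\LL(E^{s\lambda})/s\to\lambda$ as $s\to\infty$.
\end{theorem}

Let $\Tbar$ be the closure of $\{\pr{\LL(h)}:h\in T(\D)\}$ in $P\CC$. By Theorem \ref{thm:BS}, $\PML\subset\Tbar$.

\subsection{From Liouville measure to difference quotients}
For increasing homeomorphisms $f,g$ of $\R$ and an integer $n\ge1$, let $d_n(f,g)$ be the oscillation (supremum minus infimum) of
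\[
\log\frac{f(y)-f(x)}{g(y)-g(x)}\qquad\text{over } x,y\in[-n,n],\ y-x\ge1/n .
\]
This is a pseudometric. It is nondecreasing in $n$, continuous under locally uniform convergence, and unchanged when $f$ or $g$ is post-composed with an increasing affine map. By \eqref{eq:box}, for every box $B$ there is an $N=N(B)$ such that
\begin{equation}\label{eq:boxd}
|\LL(f)(B)-\LL(g)(B)|\le2d_N(f,g)\qquad\text{for all } f,g.
\end{equation}

A \emph{step function} is a real piecewise constant function $u$ on $\R$ with finitely many jumps. We write $\|u\|$ for its supremum norm and put
\[
g_u(x)=\int_0^xe^{u},\qquad \LL_u=\LL(g_u).
\]
Then
\begin{equation}\label{eq:lip}
d_n(g_u,g_v)\le2\sup_{[-n,n]}|u-v|,\qquad |\LL_u(B)-\LL_v(B)|\le4\sup_{[-N(B),N(B)]}|u-v| .
\end{equation}
Finally, for $j\ge1$ let
\[
\Delta_j(f)=\log\frac{f(j+1)-f(j)}{f(j)-f(j-1)} .
\]

\begin{lemma}\label{lem:scale}
Suppose $f_k\in\Hom$ fix $\infty$ and $\LL(f_k)/c_k$ converges in $\CC$. Then there are constants $\kappa_j$ such that $\max(1,|\Delta_j(f_k)|)\le\kappa_jc_k$ for all $j,k$. In particular $\inf_kc_k>0$.
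\end{lemma}

\begin{proof}
By \eqref{eq:box}, the boxes $[j,j+1)\times[\infty,j-1)$ and $[j-1,j)\times[j+1,\infty)$ have $\LL(f)$-measures $\log(1+e^{\Delta_j(f)})$ and $\log(1+e^{-\Delta_j(f)})$. The sum of these is at least $\max(\log4,|\Delta_j(f)|)$. A convergent sequence of currents is bounded on each box.
\end{proof}

\section{Main result and some examples}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $(f_s)_{s\ge0}$ be a continuous path in $\Hom$. Let $\omega\not\equiv0$ be an integrable holomorphic quadratic differential on $\D$, let $K\subset\D$ be compact, and let $\eps>0$. Then there are a holomorphic function $\psi$ on $\D$ with $|\psi|<\eps$ on $K$, and an increasing homeomorphism $s:[0,1)\to[0,\infty)$, such that $\varphi=e^\psi\omega$ is uniquely extremal and
\[
\lim_{t\to1}\big(\LL(h^\varphi_t)(B)-\LL(f_{s(t)})(B)\big)=0\qquad\text{for every box }B.
\]
\end{theorem}

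By Lemmas \ref{lem:compare} and \ref{lem:scale}, the conclusion implies that for all $t_k\to1$ and $\pr\alpha\in P\CC$,
\begin{equation}\label{eq:same}
\pr{\LL(h_{t_k})}\to\pr\alpha\quad\Longleftrightarrow\quad\pr{\LL(f_{s(t_k)})}\to\pr\alpha .
\end{equation}
So it suffices to find paths with the required limiting behavior. We prove the following in Section \ref{sec:paths}.

\begin{proposition}\label{prop:paths}
\textup{(a)} For every closed set $Z\subset\Tbar$ there is a continuous path $(f_s)$ in $\Hom$ such that the accumulation set of $\pr{\LL(f_s)}$ as $s\to\infty$ is $Z$.

\textup{(b)} If $Z\subset\PML$ is nonempty, compact and connected, the path can be chosen so that, in addition, $\pr{\LL(f_{s_k})}$ has a convergent subsequence whenever $s_k\to\infty$.
\end{proposition}

This gives a classification of the full accumulation sets, and not only of their parts in Thurston boundary.

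\begin{corollary}\label{cor:acc}
The accumulation sets of generalized Teichm\"uller rays are exactly the closed subsets of $\Tbar$. For each closed $Z\subset\Tbar$, the uniquely extremal $\varphi$ with $\mathcal A(\varphi)=Z$ are dense for locally uniform convergence, and some of them have no zeros.
\end{corollary}

\begin{proof}
Accumulation sets are closed and lie in $\Tbar$. For the converse, combine Proposition \ref{prop:paths}(a), Theorem \ref{thm:main} and \eqref{eq:same}. Density holds because $\omega$ can be any nonzero polynomial differential on $\D$. The choice $\omega=dz^2$ on $\D$ gives a differential without zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Limit sets are closed in $\PML$. If $\Lambda$ is closed in $\PML$, apply Corollary \ref{cor:acc} to its closure $Z$ in $P\CC$. This set lies in $\Tbar$, and $Z\cap\PML=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuum}]
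A ray is a continuous path in $P\CC$ by Lemma \ref{lem:qc}. If its closure is compact, its accumulation set is a decreasing intersection of nonempty compact connected sets in a Hausdorff space, so it is nonempty, compact and connected.

Conversely, apply Theorem \ref{thm:main}, with $\omega=dz^2$ on $\D$, to the path from Proposition \ref{prop:paths}(b). By \eqref{eq:same}, $\mathcal A(\varphi)=\Lambda$, and every sequence $t_k\to1$ has a subsequence along which the ray converges to a point of $\Lambda$. Thus the union of the ray and $\Lambda$ is sequentially compact. Being second countable, it is compact. If $\Lambda$ is a point, the subsequence property says that the ray converges to it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
The nonzero differentials form an open subset of a Fr\'echet space, hence a Baire space. Let $m\ge1$, and let $W$ be a member of a countable base of $P\CC$ that meets $\Tbar$. Consider the set of $\varphi$ such that $\pr{\LL(h^\varphi_t)}\in W$ for some $t>1-1/m$. It is open by Lemma \ref{lem:qc}, and dense by Corollary \ref{cor:acc} with $Z=\Tbar$. On the intersection of these countably many sets, $\mathcal A(\varphi)=\Tbar$.

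Next consider the set of $\varphi$ for which some integrable holomorphic $\phi$ satisfies $\delta_\varphi(\phi)<1/m$, and $|\phi-\varphi|<1/m$ on $\{|z|\le1-1/m\}$. It is open by dominated convergence. It is dense because it contains all nonzero integrable $\varphi$. By Theorem \ref{thm:reich}, a differential lying in these sets for all $m$ is uniquely extremal.
\end{proof}

In the examples, $\delta_\gamma$ is the lamination with the single leaf $\gamma$ and weight one.

\begin{example}\label{ex:circle}
Let $\gamma$ range over the diameters of $\D$. The classes $\pr{\delta_\gamma}$ form a circle in $\PML$. By Theorem \ref{thm:continuum} it is the limit set of a ray with compact closure. Its fundamental group is $\mathbb Z$, and the supports of any two of its points cross. This answers both questions posed at the end of the introduction of \cite{DH}.
\end{example}

\begin{example}\label{ex:compact}
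Let $\gamma_j$, $j\ge0$, be the geodesic of $\HH$ with endpoints $\pm2^j$. These geodesics are at distance at least $\log2$ from each other. So
\[
(x_j)_{j\ge1}\longmapsto\Big\llbracket\delta_{\gamma_0}+\sum_{j\ge1}x_j\delta_{\gamma_j}\Big\rrbracket
\]
is a continuous injection of the Hilbert cube $[0,1]^{\mathbb N}$ into $\PML$. Every compact metrizable space embeds in the Hilbert cube, and is therefore homeomorphic to a limit set.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We work in $\HH$. Post-composing with M\"obius maps, we may assume that all $f_s$ are normalized. We may also assume $\eps\le1$.

\subsection{Reduction to polygonal paths}
A \emph{polygonal path} is a family of step functions $(u_s)_{s\ge0}$ that is affine in $s$ on each interval $[n,n+1]$.

\begin{lemma}\label{lem:polygon}
There are a polygonal path $(u_s)$ with $u_0=0$ and an increasing homeomorphism $r$ of $[0,\infty)$ such that $d_N(g_{u_s},f_{r(s)})\to0$ as $s\to\infty$, for every $N$.
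\end{lemma}

\begin{proof}
By uniform continuity on compact intervals, there are $0=r_0<r_1<\dots\to\infty$ and nondecreasing integers $N_k\to\infty$ with $d_{N_k}(f_r,f_{r_k})\le1/N_k$ for $r\in[r_k,r_{k+1}]$. By piecewise linear interpolation, choose step functions $v_k$ with $d_{N_k}(g_{v_k},f_{r_k})\le1/N_k$. Then $d_{N_k}(g_{v_k},g_{v_{k+1}})\le3/N_k$.

For $\tau\in[0,1]$ let $v^\tau=\log((1-\tau)e^{v_k}+\tau e^{v_{k+1}})$, so that $g_{v^\tau}=(1-\tau)g_{v_k}+\tau g_{v_{k+1}}$. The function $x\mapsto\log(1-\tau+\tau e^x)$ is $1$-Lipschitz, so $d_{N_k}(g_{v^\tau},g_{v_k})\le3/N_k$. The arc $\tau\mapsto v^\tau$ is continuous in the supremum norm, and we inscribe in it a polygon that stays within $1/N_k$ of it. By \eqref{eq:lip}, every point $u$ of this polygon satisfies $d_{N_k}(g_u,f_r)\le7/N_k$ for all $r\in[r_k,r_{k+1}]$. Concatenate the polygons, let the $k$-th one correspond to $[r_k,r_{k+1}]$, and replace the first vertex by $0$.
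\end{proof}

Fix such a path $(u_s)$. By \eqref{eq:boxd}, it is enough to construct $\psi$ and $s(t)$ so that $\varphi=e^\psi\omega$ is uniquely extremal, $|\psi|<\eps$ on $K$, and
\begin{equation}\label{eq:goal}
d_n(h_t,g_{u_{s(t)}})\le13/n\qquad\text{whenever } n\ge1,\ s(t)\in[n,n+1].
\end{equation}

\subsection{Model deformations}
For $0<\eta<1$ and complex $t$ with $|t|<1$ let
\[
\sigma_\eta(t)=1-(1-t)^\eta .
\]
This function is holomorphic, increases from $0$ to $1$ on $[0,1)$, and satisfies $|\operatorname{Im}\sigma_\eta|\le\pi\eta$. It tends to $0$ locally uniformly as $\eta\to0$.

A \emph{model} is a finite sum $U_t(x)=\sum_k\sigma_{\eta_k}(t)w_k(x)$, with step functions $w_k$, such that $|\operatorname{Im}U_t(x)|\le1/2$ for all $|t|<1$ and $x\in\R$. Then $\operatorname{Re}e^{U_t}>0$ and $U_0=0$. By the Schwarz lemma,
\[
m_t(x+iy):=\frac{e^{U_t(x)}-1}{e^{U_t(x)}+1}\qquad\text{satisfies}\qquad|m_t|\le|t| .
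\]
For $t\in[0,1)$ the function $U_t$ is a real step function, and $m_t$ is the Beltrami coefficient of the self-map
\begin{equation}\label{eq:model}
F_t(x+iy)=g_{U_t}(x)+iy
\end{equation}
of $\HH$.

Let $\mathcal R$ be the set of polynomials in $1/(z+i)$. They are bounded on $\HH$, so $e^\psi\omega$ is integrable for $\psi\in\mathcal R$. Given a compact polygonal Jordan domain $X\subset\HH$, a function $\psi\in\mathcal R$ and a model $U$, define for $t\in[0,1)$
\[
\mu_t[X,\psi,U]=\begin{cases}t\,|e^\psi\omega|/(e^\psi\omega)&\text{on }X,\\ m_t&\text{on }\HH\setminus X.\end{cases}
\]
Let $f_t[X,\psi,U]$ be the corresponding normalized boundary map. The next result enlarges $X$ while hardly changing these maps during a given time interval. It is proved in Section \ref{sec:approx}.

\begin{proposition}\label{prop:approx}
Let $X,\psi,U$ be as above, and let $C=(-R,R)\times(0,\delta)$ satisfy $\overline C\cap X=\emptyset$. Let $T<1$, $N\ge1$ and $\eps'>0$. Then there are $\psi'\in\mathcal R$ and $r>1/\eps'$ such that $X'=([-r,r]\times[1/r,r])\setminus C$ is a compact polygonal Jordan domain containing $X$, and
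\begin{enumerate}
\item[(i)] $|\psi'-\psi|\le\eps'$ on $X$, and $\int_X|e^{\psi'}\omega-e^\psi\omega|\le\eps'$;
\item[(ii)] $\int_{\HH\setminus X'}|e^{\psi'}\omega|\le\eps'$;
\item[(iii)] $d_N(f_t[X',\psi',U],f_t[X,\psi,U])\le\eps'$ for all $t\in[0,T]$.
\end{enumerate}
\end{proposition}

\subsection{The induction}
For $n\ge1$ put
\[
L_n=1+\max(\|u_n\|,\|u_{n+1}\|),\qquad R_n=2n^2e^{2L_n}.
\]
We construct triples $(X_n,\psi_n,U^n)$, constants $A_n$ and times $T_n$. We start with a closed rectangle $X_0\subset\HH$ containing $K$, and with $\psi_0=0$, $U^0=0$, $A_0=T_0=0$. Write
\[
f^n_t=f_t[X_n,\psi_n,U^n],\qquad\tilde f^n_t=f_t[X_n,\psi_n,U^{n+1}].
\]
We pass from $n$ to $n+1$ by four choices, made in this order.

\emph{Step 1.} Choose $0<\delta_{n+1}<1/(n+1)$ with $X_n\subset\{y>\delta_{n+1}\}$, and let $C_{n+1}=(-R_{n+1},R_{n+1})\times(0,\delta_{n+1})$. Choose $A_{n+1}\ge A_n$ such that
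\begin{equation}\label{eq:A}
R_{n+1}e^{-A_{n+1}}\le\delta_{n+1},
\end{equation}
and put $w_n=(u_{n+1}-A_{n+1})-(u_n-A_n)$.

\emph{Step 2.} Let $\sigma_n=\sigma_{\eta_n}$ and $U^{n+1}_t=U^n_t+\sigma_n(t)w_n$. Here $\eta_n$ is so small that $\pi\eta_n\|w_n\|\le2^{-n-2}$ and
\begin{gather}
\sigma_n(T_n)\|u_{n+1}-u_n\|\le1/(n+1),\label{eq:start}\\
d_{n+1}(\tilde f^n_t,f^n_t)\le2^{-n}\qquad\text{for }t\in[0,T_n].\label{eq:past}
\end{gather}
The first condition, imposed at every stage, makes $U^{n+1}$ a model. The last can be met by Lemma \ref{lem:qc}, since $U^{n+1}_t\to U^n_t$ uniformly for $t\in[0,T_n]$ as $\eta_n\to0$.

\emph{Step 3.} As $t\to1$ along $[0,1)$, we have $U^{n+1}_t\to\sum_{k\le n}w_k=u_{n+1}-A_{n+1}$. Choose $T_{n+1}<1$, larger than $T_n$ and than $1-1/(n+1)$, such that for all $t\in[T_{n+1},1)$
\begin{equation}\label{eq:end}
\|U^{n+1}_t-(u_{n+1}-A_{n+1})\|\le\frac1{n+1},\qquad(1-\sigma_n(t))\|u_{n+1}-u_n\|\le\frac1{n+1}.
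\end{equation}

\emph{Step 4.} Apply Proposition \ref{prop:approx} to $(X_n,\psi_n,U^{n+1})$, with $C=C_{n+1}$, $T=T_{n+1}$, $N=n+1$ and $\eps'=\eps_n:=2^{-n-2}\eps$. This gives $X_{n+1}$ and $\psi_{n+1}$. We have $X_{n+1}\cap C_{n+1}=\emptyset$ and
\begin{equation}\label{eq:new}
d_{n+1}(f^{n+1}_t,\tilde f^n_t)\le2^{-n-2}\qquad\text{for }t\in[0,T_{n+1}].
\end{equation}

The sets $X_n$ increase. Since $\delta_n\to0$ and $\eps_n\to0$, every compact subset of $\HH$ lies in one of them. By Proposition \ref{prop:approx}(i), $\psi_n$ converges locally uniformly to a holomorphic function $\psi$, and $|\psi|\le\sum\eps_n<\eps$ on $K$. Put $\varphi=e^\psi\omega$ and $\phi_n=e^{\psi_n}\omega$.

\subsection{Unique extremality}
The integrand of $\delta_\varphi(\phi_n)$ is nonnegative and at most $2|\phi_n|$. It is also at most $2|\phi_n-\varphi|$, because it is a $2$-Lipschitz function of $\phi_n$ that vanishes when $\phi_n=\varphi$. By Proposition \ref{prop:approx}(i) and (ii),
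\[
\delta_\varphi(\phi_n)\le2\int_{X_n}|\phi_n-\varphi|+2\int_{\HH\setminus X_n}|\phi_n|\le2\sum_{k\ge n}\eps_k+2\eps_{n-1}\longrightarrow0 .
\]
By Theorem \ref{thm:reich}, $\varphi$ is uniquely extremal.

\subsection{Completing the proof of Theorem \ref{thm:main}}
Define the homeomorphism $s:[0,1)\to[0,\infty)$ by
\[
s(t)=n+\frac{\sigma_n(t)-\sigma_n(T_n)}{\sigma_n(T_{n+1})-\sigma_n(T_n)},\qquad t\in[T_n,T_{n+1}].
\]
Fix $n\ge1$ and $t\in[T_n,T_{n+1}]$. We prove \eqref{eq:goal} by comparing $h_t$ with $\tilde f^n_t$, then $\tilde f^n_t$ with $g:=g_{U^{n+1}_t}$, and finally $g$ with $g_{u_{s(t)}}$.

For $k\ge n$ we have $t\le T_{k+1}$. Hence \eqref{eq:new} and \eqref{eq:past} give
\[
d_n(\tilde f^k_t,\tilde f^{k+1}_t)\le2^{-k-2}+2^{-k-1}\le2^{-k}.
\]
As $k\to\infty$, the coefficients $\mu_t[X_k,\psi_k,U^{k+1}]$ converge a.e.\ to $t|\varphi|/\varphi$, and they are bounded by $t$. So $\tilde f^k_t\to h_t$ by Lemma \ref{lem:qc}, and
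\begin{equation}\label{eq:one}
d_n(h_t,\tilde f^n_t)\le2^{1-n}\le1/n .
\end{equation}

By \eqref{eq:end} at the previous stage, we can write
\begin{equation}\label{eq:form}
U^{n+1}_t=u_{n+\sigma_n(t)}-A+v,\qquad\|v\|\le1/n,
\end{equation}
where $A=A_n+\sigma_n(t)(A_{n+1}-A_n)\ge A_n$ is a constant. In particular, the slopes of $g$ lie between $e^{-A-L_n}$ and $e^{-A+L_n}$.

Let $F(x+iy)=g(x)+iy$, and let $\tilde F$ be the normalized map with coefficient $\mu_t[X_n,\psi_n,U^{n+1}]$. Since $X_n\cap C_n=\emptyset$, these two maps have the same coefficient on $C_n$. So $\Psi=\tilde F\circ F^{-1}$ is conformal on $F(C_n)$. Put $\rho=R_ne^{-A-L_n}$. By \eqref{eq:A} we have $\rho\le\delta_n$, so $F(C_n)$ contains the half-disk $\HH\cap\{|z|<\rho\}$. By reflection, $\Psi$ extends to a univalent holomorphic function on $\{|z|<\rho\}$. On the other hand, for $|x|\le n$,
\[
|g(x)|\le ne^{-A+L_n}=q\rho,\qquad\text{where } q=\frac1{2n}.
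\]
By Koebe's distortion theorem, $\log\Psi'$ oscillates by at most $4\log\frac{1+q}{1-q}\le8/n$ on $[-q\rho,q\rho]$. Since $\tilde f^n_t=\Psi\circ g$ on $\R$, the mean value theorem gives
\begin{equation}\label{eq:two}
d_n(\tilde f^n_t,g)\le8/n .
\end{equation}

Finally, $s(t)-n-\sigma_n(t)$ is an affine function of $\sigma_n(t)$, so its absolute value is largest at $T_n$ or $T_{n+1}$. By \eqref{eq:start} and \eqref{eq:end}, $\|u_{s(t)}-u_{n+\sigma_n(t)}\|\le1/n$. The constant $A$ in \eqref{eq:form} only rescales $g$. Therefore \eqref{eq:lip} gives
\begin{equation}\label{eq:three}
d_n(g,g_{u_{s(t)}})\le4/n .
\end{equation}
Adding \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} proves \eqref{eq:goal}. \qed

\section{Approximation by holomorphic quadratic differentials}\label{sec:approx}

We prove Proposition \ref{prop:approx}, keeping its notation. Let $O=\HH\setminus(X\cup\overline C)$ and $\mu_t=\mu_t[X,\psi,U]$. For a measurable function $\theta$ with $|\theta|=1$, let $\mu^\theta_t$ be equal to $t\theta$ on $O$ and to $\mu_t$ elsewhere. Let $f_t$ and $f^\theta_t$ be the normalized boundary maps of $\mu_t$ and $\mu_t^\theta$. We first replace $\mu_t$ by $\mu^\theta_t$, and then approximate $\theta$.

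\subsection{Layered coefficients}

\begin{lemma}\label{lem:layers}
There are measurable functions $\theta_k$ with $|\theta_k|=1$ such that
\[
\sup_{t\in[0,T]}d_N(f^{\theta_k}_t,f_t)\longrightarrow0\qquad(k\to\infty).
\]
\end{lemma}

\begin{proof}
Divide $\R$ into finitely many intervals $I$ on which $U_t(x)$ does not depend on $x$. For $x\in I$, the function $t\mapsto e^{U_t(x)}$ is holomorphic in the unit disk, has positive real part, and equals $1$ at $0$. By Herglotz's theorem it is the average of $(1+t\zeta)/(1-t\zeta)$ with respect to a probability measure on $\{|\zeta|=1\}$. This measure is the image of Lebesgue measure on $[0,1)$ under some Borel map. Extending that map periodically, we obtain a $1$-periodic function $\Theta_I$ with $|\Theta_I|=1$ and
\begin{equation}\label{eq:herglotz}
e^{U_t(x)}=\int_0^1\frac{1+t\Theta_I(\tau)}{1-t\Theta_I(\tau)}\,d\tau,\qquad x\in I,\ |t|<1 .
\end{equation}
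Note that $\Theta_I$ does not depend on $t$. Put $\theta_k(x+iy)=\Theta_I(kx)$ for $x\in I$, and
\[
p_{k,t}=\frac{1+t\theta_k}{1-t\theta_k},\qquad F_{k,t}(x+iy)=\int_0^xp_{k,t}(\tau)\,d\tau+iy .
\]
For $t\in[0,T]$ we have $\frac{1-T}{1+T}\le\operatorname{Re}p_{k,t}\le|p_{k,t}|\le\frac{1+T}{1-T}$. So the $F_{k,t}$ are uniformly bi-Lipschitz homeomorphisms of $\mathbb C$. The Beltrami coefficient of $F_{k,t}$ is $(p_{k,t}-1)/(p_{k,t}+1)=t\theta_k$. By \eqref{eq:herglotz}, on each $I$ the function $p_{k,t}-e^{U_t}$ has period $1/k$ and mean zero. Hence, with $F_t$ defined on $\mathbb C$ by \eqref{eq:model},
\[
|F_{k,t}-F_t|=O(1/k)\qquad\text{uniformly on }\mathbb C\text{ and in }t\in[0,T].
\]

Suppose $t_k\to t$ in $[0,T]$. Let $H_k$ be the normalized map with coefficient $\mu^{\theta_k}_{t_k}$, and let $H$ be any subsequential limit of $H_k$. By Lemma \ref{lem:qc}, $H$ has coefficient $\mu_t$ on $C$ and on the interior of $X$. The maps $H_k\circ F_{k,t_k}^{-1}$ are holomorphic on $F_{k,t_k}(O)$, and $F_{k,t_k}^{-1}\to F_t^{-1}$ locally uniformly. Therefore $H\circ F_t^{-1}$ is holomorphic on $F_t(O)$. This means that $H$ has coefficient $m_t=\mu_t$ on $O$.

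Thus $H=f^{\mu_t}$, and so $f^{\theta_k}_{t_k}\to f_t$. Also $f_{t_k}\to f_t$ by Lemma \ref{lem:qc}. The same argument applies along any subsequence of the indices $k$, so the claim follows from compactness of $[0,T]$.
\end{proof}

\subsection{Completing the proof of Proposition \ref{prop:approx}}
By Lemma \ref{lem:layers}, fix $\theta$ such that $d_N(f^\theta_t,f_t)\le\eps'/2$ for all $t\in[0,T]$. Choose a bounded real measurable function $b$ on $O$ with
\[
e^{-ib}|\omega|/\omega=\theta\qquad\text{a.e.}
\]
Take the closed dyadic squares of side $2^{-k}$ contained in $O\cap\{|z|<k\}$, and shrink each about its center by the factor $1-2^{-k}$. Let $Y_k$ be the union of the shrunken squares, which are pairwise disjoint. On each of them let $b_k$ be the mean of $b$ over the original square. By the Borel--Cantelli lemma and the Lebesgue differentiation theorem, a.e.\ $z\in O$ lies in $Y_k$ for all large $k$ and satisfies $b_k(z)\to b(z)$.

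The set $X\cup\overline C\cup Y_k$ is a finite union of pairwise disjoint closed Jordan domains. Its complement in the sphere is therefore connected, and it contains $-i$. By Runge's theorem there is $\chi_k\in\mathcal R$ such that
\[
|\chi_k-\psi|<\tfrac1k\ \text{ on }X,\qquad|\chi_k+k|<\tfrac1k\ \text{ on }\overline C,\qquad|\chi_k-ib_k|<\tfrac1k\ \text{ on }Y_k .
\]
Then $\int_C|e^{\chi_k}\omega|\to0$. Since $e^{\chi_k}\omega$ is integrable, we can choose $r_k\to\infty$ so that the integral of $|e^{\chi_k}\omega|$ over the complement in $\HH$ of $[-r_k,r_k]\times[1/r_k,r_k]$ is at most $1/k$. Let
\[
X'_k=([-r_k,r_k]\times[1/r_k,r_k])\setminus C .
\]
For large $k$ this is a rectangle with a notch cut from its lower side, and it contains $X$. Conditions (i) and (ii) hold for $(X_k',\chi_k)$ when $k$ is large.

It remains to check (iii). We have $|e^{\chi_k}\omega|/(e^{\chi_k}\omega)=e^{-i\operatorname{Im}\chi_k}|\omega|/\omega$. This converges a.e.\ to $|e^\psi\omega|/(e^\psi\omega)$ on $X$, and to $\theta$ on $O$. Every point of $O$ lies in $X_k'$ for large $k$, and no point of $C$ does. Hence, whenever $t_k\to t$ in $[0,T]$,
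\[
\mu_{t_k}[X'_k,\chi_k,U]\to\mu^\theta_t\qquad\text{and}\qquad\mu^\theta_{t_k}\to\mu^\theta_t\qquad\text{a.e.}
\]
By Lemma \ref{lem:qc} and compactness, $\sup_{t\in[0,T]}d_N(f_t[X'_k,\chi_k,U],f^\theta_t)\to0$. So $(X',\psi')=(X'_k,\chi_k)$ has all the required properties for large $k$. \qed

\section{Paths with prescribed accumulation sets}\label{sec:paths}

In this section we prove Proposition \ref{prop:paths}. For a step function $u$ we abbreviate $\Delta_j(g_u)$ to $\Delta_j(u)$.

\subsection{Closed sets}
We must travel between prescribed currents without creating new accumulation points on the way. To do so we add to $u$ jumps at $1,2,\dots,n$ of rapidly increasing sizes. No rescaling can keep all these jumps finite unless it makes each of them vanish.

\begin{lemma}\label{lem:hide}
Let $n$ range over an infinite set of positive integers. Let $u_n$ be step functions, and let
\[
v_n=b_n\sum_{j=1}^ne_{n,j}M_n^j\,\mathbf 1_{[j,\infty)},\qquad b_n\ge0,\quad M_n\ge n,\quad e_{n,j}=\pm1 .
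\]
Assume that for every $n$ one of the following holds:
\[
\textup{(1)}\ \ e_{n,j}\Delta_j(u_n)\ge0\text{ for all }j\le n;\qquad\textup{(2)}\ \ \|u_n\|\le M_n/n .
\]
If $\LL_{u_n+v_n}/c_n\to\alpha$, then $b_nM_n^j/c_n\to0$ for every $j\ge0$, and $\LL_{u_n}/c_n\to\alpha$.
\end{lemma}

\begin{proof}
For $j\le n$ we have $\Delta_j(u_n+v_n)=\Delta_j(u_n)+e_{n,j}b_nM_n^j$. Also $|\Delta_j(u_n)|\le2\|u_n\|$. In both cases, Lemma \ref{lem:scale} gives for $0\le j<n$
\[
b_nM_n^{j+1}\le|\Delta_{j+1}(u_n+v_n)|+2M_n/n\le\kappa_{j+1}c_n+2M_n/n .
\]
Dividing by $M_nc_n$ and using $\inf c_n>0$ proves the first claim. It follows that $v_n/c_n\to0$ uniformly on bounded intervals. The second claim now follows from \eqref{eq:lip} and Lemma \ref{lem:compare}.
\end{proof}

\begin{lemma}\label{lem:sequence}
For every closed $Z\subset\Tbar$ there are step functions $p_n$ such that the set of subsequential limits of $\pr{\LL_{p_n}}$ is $Z$.
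\end{lemma}

\begin{proof}
If $Z=\emptyset$, take $p_n=\sum_{j\le n}n^j\mathbf 1_{[j,\infty)}$. If $\LL_{p_n}/c_n\to\alpha$ along a subsequence, then Lemma \ref{lem:hide} with $u_n=0$ and $b_n=1$ gives $c_n\to\infty$ and $\LL_0/c_n\to\alpha$. So $\alpha=0$, as required.

Otherwise, choose currents $\lambda_n$ whose classes form a dense subset of $Z$, each current being repeated infinitely often. Let $Q\subset\R$ be a countable dense set of points regular for all $\lambda_n$, and let $B_1,B_2,\dots$ be the boxes with corners in $Q$. Since $\pr{\lambda_n}\in\Tbar$, there are $h\in T(\D)$ and $a_n>0$ such that $|\LL(h)(B_i)/a_n-\lambda_n(B_i)|\le n^{-n-1}$ for $i\le n$. Normalize $h$ and interpolate it piecewise linearly at the corners of these boxes. This gives a step function $u_n$ with
\begin{equation}\label{eq:near}
|\LL_{u_n}(B_i)-a_n\lambda_n(B_i)|\le b_n:=a_nn^{-n-1},\qquad i\le n .
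\end{equation}
Define $v_n$ as in Lemma \ref{lem:hide}, with this $b_n$, with $M_n=n$, and with signs chosen to satisfy (1). Put $p_n=u_n+v_n$.

We have $\|v_n\|\le2b_nn^n=2a_n/n$. By \eqref{eq:lip} and \eqref{eq:near}, $\LL_{p_n}(B_i)/a_n-\lambda_n(B_i)\to0$ for each $i$. Applying Lemma \ref{lem:compare} along the indices at which $\lambda_n$ equals a given current, we see that every $\pr{\lambda_m}$ is a subsequential limit. The set of such limits is closed, so it contains $Z$.

Conversely, suppose $\LL_{p_n}/c_n\to\alpha\ne0$ along a subsequence. By Lemma \ref{lem:hide}, $b_n/c_n\to0$ and $\LL_{u_n}/c_n\to\alpha$. Then $a_n\lambda_n/c_n\to\alpha$ by \eqref{eq:near} and Lemma \ref{lem:compare}. Since $Z$ is closed, $\pr\alpha\in Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:paths}\textup{(a)}]
Take $p_n$ from Lemma \ref{lem:sequence}, and put
\[
M_n=n(1+\|p_n\|+\|p_{n+1}\|),\qquad q_n=\sum_{j=1}^nM_n^j\,\mathbf 1_{[j,\infty)} .
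\]
Let $(u_s)$ be the polygonal path that joins each $p_n$ to $p_{n+1}$ by the three edges
\[
p_n\ \longrightarrow\ p_n+q_n\ \longrightarrow\ p_{n+1}+q_n\ \longrightarrow\ p_{n+1},
\]
and let $f_s=g_{u_s}$. The accumulation set contains $Z$, since the path passes through all $p_n$.

Let $\pr\alpha$ be an accumulation point. Passing to a subsequence, we can write $\alpha=\lim\LL_{z_n}/c_n$, where $n$ ranges over an infinite set and $z_n$ lies on an edge from the $n$-th triple, always in the same position.

On the first edge $z_n=p_n+b_nq_n$, and on the third $z_n=p_{n+1}+b_nq_n$, with $b_n\in[0,1]$. Case (2) of Lemma \ref{lem:hide} shows that $\LL_{p_n}/c_n$, respectively $\LL_{p_{n+1}}/c_n$, tends to $\alpha$. So $\pr\alpha\in Z$.

On the middle edge $z_n=y_n+q_n$ with $\|y_n\|\le M_n/n$. Lemma \ref{lem:hide} with $b_n=1$ gives $M_n/c_n\to0$ and $\LL_{y_n}/c_n\to\alpha$. But $\LL_{y_n}(B)\le\LL_0(B)+4\|y_n\|=o(c_n)$ for every box $B$. This forces $\alpha=0$, so the middle edges contribute no accumulation points.
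\end{proof}

\subsection{Compact connected sets}
Here the path must stay close to $Z$. The following lemma joins homeomorphisms whose rescaled currents are close.

\begin{lemma}\label{lem:join}
Suppose $f_k,g_k\in\Hom$, and both $\LL(f_k)/c_k$ and $\LL(g_k)/c_k$ tend to $\lambda$. Then there are paths $\Gamma_k:[0,1]\to\Hom$ from $f_k$ to $g_k$ such that
\[
\sup_{\tau\in[0,1]}\dist\big(\LL(\Gamma_k(\tau))/c_k,\lambda\big)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the set of points regular for $\lambda$, and choose a M\"obius coordinate in which $0,1,\infty\in Q$. The M\"obius group is path connected, and post-composition does not change $\LL$. So we may assume that $f_k$ and $g_k$ are normalized. For distinct $x,y\in Q\cap\R$ put
\[
D_k(x,y)=\log\frac{g_k(y)-g_k(x)}{f_k(y)-f_k(x)} .
\]
For every box $B$ with corners in $Q$ we have $\LL(g_k)(B)-\LL(f_k)(B)=o(c_k)$. Apply this to the boxes with corners $x<y<z$ and $\infty$. By \eqref{eq:box}, the numbers $D_k(x,y)$, $D_k(x,z)$ and $D_k(y,z)$ differ by $o(c_k)$. Since $D_k(0,1)=0$, it follows that $D_k(x,y)=o(c_k)$ for every such pair $x,y$.

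Let $\Gamma_k(\tau)=(1-\tau)f_k+\tau g_k$ on $\R$. If $g_k$ is replaced by $\Gamma_k(\tau)$ in the definition of $D_k(x,y)$, the result lies between $0$ and $D_k(x,y)$. Hence $\LL(\Gamma_k(\tau))(B)-\LL(f_k)(B)=o(c_k)$, uniformly in $\tau$, for each box with corners in $Q$. By Lemma \ref{lem:compare}, $\LL(\Gamma_k(\tau_k))/c_k\to\lambda$ for every choice of $\tau_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:paths}\textup{(b)}]
By compactness there is a nonnegative $\xi\in C_c(G)$ with $\lambda(\xi)>0$ for all $\pr\lambda\in Z$. The continuous map $\pr\lambda\mapsto\lambda/\lambda(\xi)$ sends $Z$ onto a compact connected set $\tilde Z\subset\CC$.

For each $m$, the set $\tilde Z$ contains a finite $1/m$-dense chain, with steps shorter than $1/m$, that starts and ends at a fixed base point. Concatenating these chains gives a sequence $\nu_j\in\tilde Z$ that accumulates at every point of $\tilde Z$ and satisfies $\dist(\nu_j,\nu_{j+1})\to0$. By Theorem \ref{thm:BS} there are integers $n_1<n_2<\cdots$ such that
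\[
\dist\big(\LL(E^{n\nu_j})/n,\nu_j\big)\le1/j\qquad\text{for }n\ge n_j .
\]
For $n_j\le n<n_{j+1}$ put $\lambda_n=\nu_j$ and $f_n=E^{n\lambda_n}$. Then $\dist(\LL(f_n)/n,\lambda_n)\to0$ and $\dist(\lambda_n,\lambda_{n+1})\to0$. Let
\[
\rho_n=\inf_\Gamma\ \sup_{\tau}\ \dist\big(\LL(\Gamma(\tau))/n,\lambda_n\big),
\]
where $\Gamma$ ranges over the paths from $f_n$ to $f_{n+1}$ in $\Hom$.

Along any subsequence on which $\lambda_n$ converges, say to $\lambda$, both $\LL(f_n)/n$ and $\LL(f_{n+1})/n$ tend to $\lambda$. By Lemma \ref{lem:join}, $\rho_n\to0$ along this subsequence. Since $\tilde Z$ is compact, $\rho_n\to0$ along the whole sequence.

Join $f_n$ to $f_{n+1}$ by a path $(f_s)_{n\le s\le n+1}$ that attains $\rho_n$ up to $1/n$, and let $f_s=f_{n_1}$ for $s\le n_1$. Then
\[
\dist\big(\LL(f_s)/\lfloor s\rfloor,\lambda_{\lfloor s\rfloor}\big)\longrightarrow0\qquad(s\to\infty).
\]
Therefore every sequence $s_k\to\infty$ has a subsequence along which $\pr{\LL(f_{s_k})}$ converges to a point of $Z$, and every point of $Z$ is obtained in this way.
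\end{proof}

\end{document}
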